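\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title[Rogue Wave Bounds for Nonlinear Seas in Random Currents]{Bounds on Rogue Wave Statistics for Nonlinear Seas in Random Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wave heights behind a field of random currents are commonly described by a K-distribution with a fitted parameter. We prove bounds on their distribution that contain no fitted constant and hold for any steepness, current strength and propagation distance. The model is the current-modified nonlinear Schr\"odinger equation in the direction transverse to propagation, so longitudinal modulational instability is not included. First, we show that in the ray limit the currents diffuse a nonlinear version of the angular spectrum, and that the tail of this spectrum controls the local intensity. For a sea of many frequencies, the height distribution then has an exponential bound that survives as the freak index tends to infinity. At any nonzero angular spread it decays faster than every K-distribution. For a narrow swell of one frequency we obtain a Rayleigh bound with an explicitly increased variance. Finally, for a single-frequency sea at finite wavelength, any nonzero steepness makes the tail exponent exactly two.
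\end{abstract}

\maketitle

\section{Introduction}
\label{secintro}

Mariners have long regarded strong currents as places where a swell can turn dangerous without warning. The classical description of a random sea gives little reason for this fear. In the theory of Longuet-Higgins~\cite{lh}, a wave exceeds $h$ times the significant wave height (SWH) with probability $e^{-2h^2}$. A wave with $h=3$ is then an event of probability $1.5\cdot10^{-8}$.

Refraction changes this picture. White and Fornberg~\cite{wf} showed that weak eddies focus a plane wave into caustics. Heller, Kaplan and Dahlen~\cite{hkd} showed that hot spots persist when the sea has an angular spread $\Delta\theta$. Their strength is measured by the freak index $\gamma=\delta\theta/\Delta\theta$, where $\delta\theta$ is the rms deflection of a ray. Ying, Zhuang, Heller and Kaplan~\cite{yzhk} fitted the local intensity to a $\chi^2$ law with $N$ degrees of freedom. This gives a K-distribution of heights, with tail
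\begin{equation}
-\ln P(h)\simeq 2\sqrt N\,h\,,\qquad N\approx45/\gamma^2\,.
\label{kfit}
\end{equation}
They fitted the same form to nonlinear simulations, and found the smallest $N$ when nonlinearity and currents were both present (see also~\cite{yk}).

Each mechanism is now better understood on its own. For linear waves, there are theories of the intensity at caustics~\cite{kaplan,mfg}, of the response of the SWH to weak currents~\cite{u2h}, and of the scintillation of incoherent waves~\cite{gpt}. For nonlinear waves without currents, there are perturbative formulas for the kurtosis~\cite{janssen,fedele} and large deviation results~\cite{dgv,ggks}. What is known about heights under both mechanisms comes mainly from simulations~\cite{yzhk,yk,jh,gf}. We know of no earlier bound on the tail in this situation.

Nonlinearity plays two roles in deep water. Along the direction of propagation it is focusing, and causes the Benjamin--Feir instability. Across that direction it is defocusing: a steep section of crest runs ahead and bends the front outward. This second effect is familiar at isolated caustics~\cite{ps}. It competes directly with the currents, which also focus transversely. Here we treat that competition to all orders in the steepness $\varepsilon$ and in the current strength.

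The outcome is that steepness limits the effect of a large freak index. For a sea of many frequencies, the tail is at least as light as that of a K-distribution with
\begin{equation}
N_*=\frac{4\varepsilon^2}{\Delta\theta^2+\delta\theta^2}\,.
\label{nstar}
\end{equation}
This number stays positive as $\Delta\theta\to0$, where the fit~(\ref{kfit}) gives $N\to0$ and linear ray theory has a power-law tail~\cite{kaplan}. For $\Delta\theta>0$, $-\ln P$ grows at least as $h^{4/3}$ whatever the steepness. For a single-frequency sea it grows as $h^{2+o(1)}$. Thus the exponential tail in~(\ref{kfit}) is not the true asymptotic law in either case.

We first introduce a nonlinear angular spectrum and find how currents change it. We then show that a high local intensity requires weight at large angles in this spectrum. The height bounds follow by combining the two steps.

\section{Nonlinear Wave Model in Presence of Currents}

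\subsection{Transverse Nonlinear Schr\"odinger Equation}

Lengths are measured in units of $1/k_0$, where $k_0$ is the carrier wave number, and $x$ is the mean direction of propagation. For a steady paraxial wave train, the third-order part of the current-modified equation~\cite{stocker} used in~\cite{yzhk} becomes
\begin{equation}
iA_x=-\frac12A_{yy}+|A|^2A+VA\,,\qquad V=U_x/v\,.
\label{nls}
\end{equation}
Here $U_x$ is the current along $x$ and $v$ is the group velocity. We take $y$ to have period $L$, and write $\langle\cdot\rangle$ for the average over $y$ and $\E$ for the ensemble average. The incoming directions are $\theta_j=2\pi j/L$, with weights $p_j\propto e^{-\theta_j^2/2\Delta\theta^2}$ that sum to one. The variance of the surface elevation is $\sigma^2$, and ${\rm SWH}=4\sigma$. We consider two kinds of sea.

In a \emph{single-frequency sea}, $A$ is $k_0$ times the complex amplitude, and
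\begin{equation}
A(0,y)=\varepsilon\sum_j\sqrt{p_j}\,c_je^{i\theta_jy}\,,\qquad\varepsilon=\sqrt2\,k_0\sigma\,.
\end{equation}
The $c_j$ are independent standard complex Gaussians. The wave height in units of SWH is $H=|A|/(\sqrt2\,\varepsilon)$, and $P(h)={\rm Prob}(H>h)$. This is the sea of the linear simulations in~\cite{yzhk}, with the nonlinear term restored.

In a \emph{many-frequency sea} we adopt Alber's Gaussian closure~\cite{alber}, in which the wave feels twice its time-averaged intensity. As in~\cite{yzhk}, we neglect the dependence of refraction on frequency. The incoherent modes then form a vector $A=(A_j)\in\ell^2$ that solves~(\ref{nls}), with
\begin{equation}
A_j(0,y)=\varepsilon\sqrt{p_j}\,e^{i\theta_jy}\,,\qquad\varepsilon=2k_0\sigma\,.
\end{equation}
For given currents the surface is Gaussian, with relative intensity $I=|A|^2/\varepsilon^2$. Hence
\begin{equation}
P(h)=\E\,e^{-2h^2/I}\,.
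\label{localray}
\end{equation}

A ray crosses many eddies before it reaches a caustic~\cite{wf}. We therefore make the usual approximation that the currents are white in $x$:
\begin{equation}
V\,dx=\sum_qs_q\,(\cos qy\circ dB_q+\sin qy\circ d\tilde B_q)\,.
\end{equation}
The sum runs over positive multiples of $2\pi/L$, and $s_q$ decays faster than any power. The $B_q$ and $\tilde B_q$ are independent Brownian motions, independent of the sea, and $\circ$ denotes the Stratonovich product. We define
\begin{equation}
D=\sum_qs_q^2q^2\,,\qquad\delta\theta^2=Dx\,,\qquad\xi^{-2}=\frac1D\sum_qs_q^2q^4\,.
\end{equation}
Thus $\delta\theta$ is the rms deflection at distance $x$, and $\xi$ is the eddy size. At the distance of the first caustics, $\gamma=\delta\theta/\Delta\theta$ is the freak index of~\cite{hkd,yzhk}. The \emph{ray limit} is $\xi\to\infty$ at fixed $\varepsilon$ and $\delta\theta>0$. Since $L\ge2\pi\xi$, it includes $L\to\infty$.

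The standard mass and energy estimates~\cite{dbd} give a global smooth solution of~(\ref{nls}). The mass $M=\langle|A|^2\rangle$ is conserved in each realization, $\E M=\varepsilon^2$, and all statistics are independent of $y$. These equations define the model, and no further approximation is made below.

\subsection{Nonlinear Angular Spectrum}
\label{secspec}

Fix $x$, let primes denote $\partial_y$, and write $a^\dagger b$ for the inner product. For non-real $\zeta=\lambda+i\eta$, consider the Riccati equation
\begin{equation}
m'=i\zeta m+A-(A^\dagger m)\,m\,,\qquad|m|<1\,.
\label{ric}
\end{equation}
It is satisfied by $m=\psi/\psi_0$ when
\begin{equation}
\psi_0'=-\frac{i\zeta}2\psi_0+A^\dagger\psi\,,\qquad\psi'=\frac{i\zeta}2\psi+A\psi_0\,.
\label{lax}
\end{equation}
This is the scattering problem of Zakharov and Shabat~\cite{zs}, or of Manakov~\cite{manakov} when $A$ is a vector.

The unit ball is complete in the hyperbolic metric~\cite{gr}
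\begin{equation}
\|u\|_m^2=\frac{|u|^2}{1-|m|^2}+\frac{|m^\dagger u|^2}{(1-|m|^2)^2}\,.
\end{equation}
The terms containing $A$ in~(\ref{lax}) conserve $|\psi_0|^2-|\psi|^2$, so they act on $m$ by isometries. For $\eta>0$, the term $i\zeta m$ shortens every tangent vector at rate at least $\eta$. The flow of~(\ref{ric}) therefore contracts by a factor $e^{-\eta r}$ over a distance $r$. For $\eta<0$ it contracts in the backward direction. In both cases there is a unique periodic solution $m(y,\zeta)$, analytic in $\zeta$ and smooth in $A$.

Take solutions $m_1,m_2$ at $\zeta_1,\zeta_2$, and put $X=1/(1-m_1^\dagger m_2)$. Equation~(\ref{ric}) gives
\begin{equation}
(m_1^\dagger m_2)'=i(\zeta_2-\bar\zeta_1)\,m_1^\dagger m_2+(A^\dagger m_2+\overline{A^\dagger m_1})(1-m_1^\dagger m_2)\,,
\end{equation}
or equivalently
\begin{equation}
(\ln X)'=i(\zeta_2-\bar\zeta_1)(X-1)+A^\dagger m_2+\overline{A^\dagger m_1}\,.
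\label{twopoint}
\end{equation}
The logarithm is periodic because ${\rm Re}\,X>0$. With $G(\zeta)=-i\langle A^\dagger m\rangle$, the average of~(\ref{twopoint}) reads
\begin{equation}
(\zeta_2-\bar\zeta_1)\langle X-1\rangle=\overline{G(\zeta_1)}-G(\zeta_2)\,.
\label{avg}
\end{equation}
This is a two-point form of the identities used in Kotani theory~\cite{kotani}.

The choice $\zeta_1=\bar\zeta_2$ shows that $G(\bar\zeta)=\overline{G(\zeta)}$. The choice $\zeta_1=\zeta_2$ shows that ${\rm Im}\,G\le0$ for $\eta>0$. Equation~(\ref{ric}) also gives $|m|\le\sup|A|/|\eta|$. Writing it as an integral equation and integrating by parts, we find $m=iA/\zeta+O(\zeta^{-2})$ along the imaginary axis, so $G\sim M/\zeta$. By the Herglotz representation, there is a positive measure $\mu$ of mass $M$ such that
\begin{equation}
G(\zeta)=\int\frac{d\mu(\theta)}{\zeta-\theta}\,,\qquad\langle X-1\rangle=\int\frac{d\mu(\theta)}{(\bar\zeta_1-\theta)(\zeta_2-\theta)}\,.
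\label{gram}
\end{equation}
The second formula follows from~(\ref{avg}), and by continuity when $\zeta_2=\bar\zeta_1$.

We call $\mu$ the nonlinear angular spectrum. For small $A$ it reduces to the ordinary angular spectrum. For constant $A$ it is $|A|^2$ times the semicircle law on $[-2|A|,2|A|]$. Since $iG-i\zeta/2$ is a Floquet exponent of~(\ref{lax}), $\mu$ is conserved by~(\ref{nls}) when $V=0$~\cite{zs,manakov}.

We need one more estimate. Put $b=|m|/(1-|m|^2)$, take $\zeta_1=\zeta_2$ in~(\ref{twopoint}), multiply by $X$ and average. Since $X(X-1)=b^2$, we obtain $|\eta|\langle b^2\rangle\le\langle|A|b\rangle$. Therefore
\begin{equation}
\langle b^2\rangle\le M/\eta^2\,.
\label{bbound}
\end{equation}

\subsection{Diffusion of the Spectrum by Currents}

The currents act on $A$ through phase factors. Multiplying $A$ and $m$ by $e^{-i\tau\varphi(y)}$ is equivalent to replacing $\zeta$ in~(\ref{ric}) by $\zeta+\tau w(y)$, where $w=\varphi'$. We consider such a shift for any real periodic $w$.

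Fix $\eta>0$, and let $m_+$ and $m_-$ be the solutions at $\zeta+\tau w$ and $\bar\zeta+\tau w$. Equation~(\ref{twopoint}) remains valid when the spectral parameters depend on $y$. Average it with $\zeta_2=\zeta+\tau_2w$ and $\zeta_1=\bar\zeta+\tau_1w$, and let $\tau_2\to\tau_1$. The result is
\begin{equation}
\partial_\tau G=-\langle w\,(X-1)\rangle\,,\qquad X=1/(1-m_-^\dagger m_+)\,.
\label{first}
\end{equation}

For the second derivative we need
\begin{equation}
\partial_\tau X=X^2\left(m_-^\dagger\,\partial_\tau m_++(\partial_\tau m_-)^\dagger m_+\right).
\end{equation}
By Duhamel's formula, $\partial_\tau m_+(y)$ is an integral over $y_1<y$ of the sources $iw(y_1)m_+(y_1)$, carried to $y$ by the linearized flow. The vector $im_+(y_1)$ has hyperbolic length $b_+(y_1)$. On arrival its length is at most $e^{-\eta(y-y_1)}b_+(y_1)$.

Now apply the Schwarz--Pick lemma to the map $m_+\mapsto t=m_-^\dagger m_+/|m_-|$ from the ball to the disc. For any tangent vector $u$ it gives
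\begin{equation}
|X^2m_-^\dagger u|\le\frac{|m_-|(1-|t|^2)}{|1-|m_-|t|^2}\,\|u\|_{m_+}\le b_-\|u\|_{m_+}\,.
\end{equation}
The term with $\partial_\tau m_-$ is treated in the same way and involves $y_1>y$. Using~(\ref{bbound}) and the Cauchy--Schwarz inequality, we conclude that at $\tau=0$
\begin{eqnarray}
\partial_\tau^2G=\int_{-\infty}^\infty dr\,\langle R(y,r)\,w(y)\,w(y+r)\rangle\,,\nonumber\\
\langle|R(\cdot,r)|\rangle\le M\eta^{-2}e^{-\eta|r|}\,,
\label{kernel}
\end{eqnarray}
where $R$ does not depend on $w$. The choice $w=1$ shows that $\int\langle R\rangle\,dr=\partial_\lambda^2G$.

Next apply It\^o's formula to $G$. The deterministic part of~(\ref{nls}) contributes nothing. The martingale part has mean zero, since $\langle|X-1|\rangle\le M/\eta^2$ in~(\ref{first}). Summing~(\ref{kernel}) over $\varphi=s_q\cos qy$ and $\varphi=s_q\sin qy$ gives the drift
\begin{equation}
\frac12\int dr\,\langle R(\cdot,r)\rangle\,C(r)\,,\qquad C(r)=\sum_qs_q^2q^2\cos qr\,.
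\end{equation}
We have $|C(r)-D|\le Dr^2/2\xi^2$ and $\int r^2e^{-\eta|r|}dr=4/\eta^3$. Hence
\begin{equation}
\left|\,\partial_x\E G-\frac D2\,\partial_\lambda^2\,\E G\,\right|\le\frac{D\varepsilon^2}{\xi^2\eta^5}\,.
\end{equation}
The function $\E G$ is bounded on each horizontal line, and the heat flow contracts the supremum norm. Integrating in $x$ proves the following.

\begin{theorem}
\label{thdiff}
Let $\nu_x=\E\mu/\varepsilon^2$ be the normalized mean spectrum at distance $x$. Let $\tilde\nu_x$ be the convolution of $\nu_0$ with a centered Gaussian of variance $\delta\theta^2$. For either kind of sea, and for all $\lambda$ and $\eta>0$,
\begin{equation}
\left|\int\frac{d\nu_x(\theta)-d\tilde\nu_x(\theta)}{\lambda+i\eta-\theta}\right|\le\frac{\delta\theta^2}{\xi^2\eta^5}\,.
\end{equation}
\end{theorem}

In particular, if $\tilde\nu_x$ has a weak limit in the ray limit, then $\nu_x$ has the same one. Directional diffusion is well known for linear waves~\cite{vby}. For integrable systems driven by smooth noise, a diffusion law was derived by Bastianello, De Nardis and De Luca~\cite{bdd} from generalized hydrodynamics. Theorem~\ref{thdiff} needs no assumption of local equilibrium, and its error does not depend on the steepness.

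\section{Intensity Statistics}

\subsection{Limit Set by the Steepness}

We now relate the size of $A$ to the tail of $\mu$. Form the sequences of tensors
\begin{equation}
{\bf m}=(m,\ m\otimes m,\ m\otimes m\otimes m,\ldots)\,,\qquad{\bf A}=(A,0,0,\ldots)\,.
\end{equation}
Then ${\bf m}_1^\dagger{\bf m}_2=X-1$. Equation~(\ref{gram}) says that the correspondence
\begin{equation}
\frac1{\zeta-\theta}\ \longmapsto\ -i\,{\bf m}(y,\zeta)
\end{equation}
preserves inner products, taken in $L^2(\mu)$ on the left and averaged over $y$ on the right. It therefore extends linearly to an isometry. Multiplying by $\zeta$ and letting $\zeta\to i\infty$ shows that the constant function $1$ is mapped to ${\bf A}$.

For $K,\eta>0$, the smoothed window
\begin{equation}
g_\eta(\theta)=\frac1\pi\int_{-K}^K\frac{\eta\,d\lambda}{(\lambda-\theta)^2+\eta^2}
\end{equation}
is mapped to
\begin{equation}
{\bf T}(y)=\frac1{2\pi}\int_{-K}^K\left[{\bf m}(y,\lambda+i\eta)-{\bf m}(y,\lambda-i\eta)\right]d\lambda\,.
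\label{tdef}
\end{equation}
We thus have the exact identity
\begin{equation}
\langle|{\bf A}-{\bf T}|^2\rangle=\int(1-g_\eta)^2\,d\mu\,.
\label{parseval}
\end{equation}
It remains to bound the part ${\bf T}$ that comes from angles inside the window.

At a given $y$, choose a unit vector $e$ with $A=|A|e$. On sequences ${\bf u}=(u_1,u_2,\ldots)$ define
\begin{equation}
\ell({\bf u})=\sum_{j\ {\rm odd}}\frac{(-1)^{(j-1)/2}}j\,(e^{\otimes j})^\dagger u_j\,.
\end{equation}
This functional has squared norm $\sum_{j\,{\rm odd}}j^{-2}=\pi^2/8$. It satisfies $\ell({\bf A})=|A|$ and $\ell({\bf m})=\arctan(e^\dagger m)$. On the unit disc $|{\rm Re}\arctan|<\pi/4$, so~(\ref{tdef}) gives ${\rm Re}\,\ell({\bf T})\le K/2$. Therefore $|A|-K/2\le(\pi/\sqrt8)|{\bf A}-{\bf T}|$. Inserting this in~(\ref{parseval}) and letting $\eta\to0$, we obtain
\begin{equation}
\left\langle(|A|-K/2)_+^2\right\rangle\le\frac{\pi^2}8\,\mu(|\theta|\ge K)\,,
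\label{steep}
\end{equation}
where $(t)_+=\max(t,0)$.

Equation~(\ref{steep}) holds for every smooth periodic $A$, with any number of components. The threshold $K/2$ cannot be lowered, as constant $A$ shows. When the right side vanishes and $A$ is scalar, we recover the known bound for reflectionless Dirac operators~\cite{remling}. A random sea has weight at all angles, which is why the quantitative form is needed.

\subsection{Limit Set by the Angular Spread}

A many-frequency sea obeys a second constraint, the wave analog of Liouville's theorem. Its components all feel the same real potential $|A|^2+V$, so they remain orthogonal. For any scalar function $\kappa$ on one period, Bessel's inequality gives
\begin{equation}
\left|\int\kappa A\,dy\right|^2\le f\int|\kappa|^2dy\,,\qquad f=\varepsilon^2p_0L\,.
\label{bessel}
\end{equation}
For fixed $\Delta\theta>0$, $f\to\sqrt{2\pi}\,\varepsilon^2/\Delta\theta$ as $L\to\infty$.

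Although~(\ref{ric}) is nonlinear, its solution is an integral of $A$ against a scalar kernel. For $\eta>0$,
\begin{equation}
\fl m(y,\zeta)=\int_{-\infty}^y\kappa_\zeta(y_1)A(y_1)\,dy_1\,,\qquad\kappa_\zeta(y_1)=\exp\int_{y_1}^y(i\zeta-A^\dagger m)\,.
\end{equation}
By~(\ref{twopoint}),
\begin{equation}
\overline{\kappa_{\zeta_1}(y_1)}\,\kappa_{\zeta_2}(y_1)=\frac{X(y_1)}{X(y)}\exp\left[i(\zeta_2-\bar\zeta_1)\int_{y_1}^yX\right].
\label{product}
\end{equation}
For $\zeta_1=\zeta_2$ we have $X\ge1$. The integral of $|\kappa_\zeta|^2$ over $y_1<y-r$ is therefore at most $e^{-2\eta r}/2\eta$.

The right side of~(\ref{product}) is a total derivative in $y_1$. For $\zeta_j=\lambda_j+i\eta$ it integrates to
\begin{equation}
\int_{-\infty}^y\overline{\kappa_{\zeta_1}}\,\kappa_{\zeta_2}\,dy_1=\frac{1-m_1^\dagger m_2}{2\eta-i(\lambda_2-\lambda_1)}\,.
\end{equation}
The subtracted term is a product of two positive semidefinite kernels, so it is positive semidefinite and can be dropped in an upper bound. This gives
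\begin{equation}
\left\|\int_{-K}^K\kappa_{\lambda+i\eta}\,d\lambda\right\|_{L^2}^2\le\int_{-K}^K\!\int_{-K}^K\frac{2\eta\,d\lambda_1d\lambda_2}{4\eta^2+(\lambda_2-\lambda_1)^2}\le2\pi K\,.
\end{equation}
The kernels for $\lambda-i\eta$ obey the same estimates and are supported on $y_1>y$. The first component $T_1$ of~(\ref{tdef}) is thus the integral of $A$ against a kernel of squared norm at most $K/\pi$.

Apply~(\ref{bessel}) on each period, starting with the one centered at $y$. By the exponential decay of the kernels, the other periods contribute at most a deterministic amount $r_L=O(\sqrt f\,K\eta^{-1/2}e^{-\eta L/2})$ as $L\to\infty$. Hence $|T_1|\le\sqrt{fK/\pi}+r_L$, and~(\ref{parseval}) yields
\begin{equation}
\left\langle\left(|A|-\sqrt{fK/\pi}-r_L\right)_+^2\right\rangle\le\int(1-g_\eta)^2\,d\mu\,.
\label{liouville}
\end{equation}

\section{Implications for Wave Heights}

\subsection{Many-Frequency Sea}

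For the incoming sea, substitution shows that~(\ref{ric}) is solved by $m_j=iA_j/(\zeta-\theta_j-G)$, provided that
\begin{equation}
G=\varepsilon^2\sum_j\frac{p_j}{\zeta-\theta_j-G}\,.
\label{pastur}
\end{equation}
This is Pastur's equation~\cite{pastur,biane}. For $\eta>0$ it has a unique solution with ${\rm Im}\,G<0$. Then $|m|^2=-{\rm Im}\,G/(\eta-{\rm Im}\,G)<1$, so we have found the solution of section~\ref{secspec}.

Equation~(\ref{pastur}) identifies $\nu_0$ as the free convolution of the weights $p_j$ with the semicircle law of radius $2\varepsilon$. In other words, $\nu_0$ is the spectral distribution of $\Theta+S$, where $\Theta$ has distribution $(p_j)$ and $S$ is a freely independent semicircular operator with $\|S\|=2\varepsilon$. Since $-2\varepsilon\le S\le2\varepsilon$, the min-max principle shows that adding $S$ moves each quantile by at most $2\varepsilon$. This property survives convolution with a Gaussian.

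Write $\theta_*^2=\Delta\theta^2+\delta\theta^2$. By Theorem~\ref{thdiff}, in the ray limit,
\begin{equation}
\limsup\,\nu_x(|\theta|\ge K)\le e^{-(K-2\varepsilon)^2/2\theta_*^2}\,,\qquad K\ge2\varepsilon\,.
\label{nutail}
\end{equation}
We take expectations in~(\ref{steep}) with $K=2\varepsilon a$. We also take expectations in~(\ref{liouville}) with $K=\sqrt{\pi/2}\,\Delta\theta\,a^2$, passing first to the ray limit and then to $\eta\to0$. In both cases the threshold for $|A|$ becomes $\varepsilon a$. Using whichever $K$ is larger gives equation~(\ref{ibound}) below.

To pass from intensities to heights, note that~(\ref{localray}) is the probability that $\sqrt I>h\sqrt{2/z}$, where $z$ is an independent standard exponential variable. Also ${\rm Prob}(\sqrt I>a+1)\le\E(\sqrt I-a)_+^2$. We write $\bar P(h)$ for the upper limit of $P(h)$ in the ray limit. Fatou's lemma then gives the following.

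\begin{theorem}
\label{thmany}
For a many-frequency sea with $\varepsilon>0$ and $\Delta\theta\ge0$, put $K_a=\max(2\varepsilon a,\sqrt{\pi/2}\,\Delta\theta\,a^2)$. In the ray limit, for every $a\ge1$,
\begin{equation}
\limsup\,\E(\sqrt I-a)_+^2\le\frac{\pi^2}8\exp\left[-\frac{(K_a-2\varepsilon)^2}{2\theta_*^2}\right].
\label{ibound}
\end{equation}
Let $F(a)$ be the smaller of $1$ and this bound for $a\ge1$, and let $F(a)=1$ for $a<1$. Then, for every $h>0$,
\begin{equation}
\bar P(h)\le\int_0^\infty e^{-z}\,F\!\left(h\sqrt{2/z}-1\right)dz\,.
\label{pbound}
\end{equation}
\end{theorem}

For large $h$, Laplace's method reduces~(\ref{pbound}) to minimizing $2h^2/a^2+K_a^2/2\theta_*^2$ over $a$. The two terms in $K_a$ give, respectively,
\begin{eqnarray}
-\ln\bar P(h)&\ge&(1+o(1))\,\frac{4\varepsilon}{\theta_*}\,h\,,
\label{tailone}\\
-\ln\bar P(h)&\ge&(1+o(1))\,3\left[\frac\pi{4(1+\gamma^2)}\right]^{1/3}h^{4/3}\,.
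\label{tailtwo}
\end{eqnarray}
The first bound is uniform as $\Delta\theta\to0$. Comparison with~(\ref{kfit}) gives the value $N_*$ in~(\ref{nstar}). The second bound requires $\Delta\theta>0$, and its coefficient does not depend on the steepness.

\subsection{Narrow Single-Frequency Swell}

For a single-frequency sea we let $\Delta\theta\to0$ together with the ray limit, at any relative rate. This is the limit of infinite freak index.

We first find $\nu_0$. By homogeneity, $\E G=-i\,\E[A^\dagger m]$ at $y=0$. For $\eta>0$, start~(\ref{ric}) from $m=0$ at $y=-r$. By contraction, the resulting error at $y=0$ is at most $e^{-\eta r}\,{\rm artanh}|m(-r)|\le e^{-\eta r}b(-r)$. By~(\ref{bbound}), its rms value is at most $e^{-\eta r}\varepsilon/\eta$. On the fixed interval $[-r,0]$, the incoming field becomes constant as $\Delta\theta\to0$. Letting $r\to\infty$ afterwards shows that $\E G$ tends to its value for a constant complex Gaussian field.

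The limit of $\nu_0$ is therefore a mixture of semicircles, weighted by $|A|^2/\varepsilon^2$. Its moment of order $2n$ is
\begin{equation}
\frac{(2n)!}{n!\,(n+1)!}\,\frac{\E|A|^{2n+2}}{\varepsilon^2}=\frac{(2n)!}{n!}\,\varepsilon^{2n}\,.
\end{equation}
These are the moments of a centered Gaussian of variance $2\varepsilon^2$. By Theorem~\ref{thdiff}, $\nu_x$ tends to a Gaussian of variance $2\varepsilon^2+\delta\theta^2$. We insert this in~(\ref{steep}) with $K=2\sqrt2\,\varepsilon a$ and use Chebyshev's inequality.

\begin{theorem}
\label{thswell}
For a single-frequency sea in the ray limit with $\Delta\theta\to0$, put $\rho=1+\delta\theta^2/2\varepsilon^2$. For all $0<a<h$,
\begin{equation}
\bar P(h)\le\frac{\pi^2}{16(h-a)^2}\,{\rm erfc}\left(a\sqrt{2/\rho}\right).
\label{swell}
\end{equation}
In particular, the choice $a=h-1/h$ gives $\bar P(h)\le Ch^2e^{-2h^2/\rho}$ for $h>1$, with an absolute constant $C$.
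\end{theorem}

The exponent is that of a Rayleigh sea whose variance has been multiplied by $\rho$. As $\delta\theta\to0$ it becomes the exponent $2h^2$ of the incoming sea.

\subsection{Finite Wavelength}

The tail exponent of a single-frequency sea can be found without taking either limit. We fix all parameters and an integer $n\ge1$. Constants in this section may depend on them.

Iterating~(\ref{ric}) gives an asymptotic series for $G$ along the imaginary axis. By the Hamburger--Nevanlinna theorem~\cite{akhiezer}, its coefficients are the moments of $\mu$. Assign weight $j+1$ to $\partial_y^jA$ and to its conjugate. The recursion shows that
\begin{equation}
J_n\equiv\int\theta^{2n}d\mu=\langle|\partial_y^nA|^2\rangle+\langle W_n\rangle\,.
\end{equation}
Here $W_n$ is a sum of monomials of weight $2n+2$ and degree at least four, each with equally many factors of $A$ and $\bar A$. Each monomial has at most $2n-2$ derivatives in total. After integration by parts, no factor carries more than $n-1$.

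Multiplying~(\ref{steep}) by $K^{2n-1}$ and integrating over $K$ gives
\begin{equation}
\langle|A|^{2n+2}\rangle\le CJ_n\,.
\label{coercive}
\end{equation}
For $0\le j\le n$, the Gagliardo--Nirenberg inequality reads
\begin{equation}
\|\partial_y^jA\|_{(2n+2)/(j+1)}\le C\|\partial_y^nA\|_2^{j/n}\|A\|_{2n+2}^{1-j/n}+C\|A\|_{2n+2}\,.
\label{gn}
\end{equation}
When~(\ref{gn}) and H\"older's inequality are applied to $W_n$, the norm $\|\partial_y^nA\|_2$ appears with power at most $2-2/n$. Young's inequality and~(\ref{coercive}) then show that $1+J_n$ is comparable to
\begin{equation}
Q=1+\langle|\partial_y^nA|^2+|A|^{2n+2}\rangle\,.
\end{equation}
Likewise, a monomial of weight $r\le2n+2$ with at most $n$ derivatives on each factor has mean modulus at most $CQ^{r/(2n+2)}$.

Replacing $A$ by $e^{-i\tau\varphi}A$ in $J_n$ amounts to replacing $\partial_y$ by $\partial_y-i\tau\varphi'$. Each power of $\tau$ lowers the weight in $A$ by at least one. For $l=1,2$ we thus have, at $\tau=0$,
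\begin{equation}
|\partial_\tau^lJ_n|\le C\|\varphi\|_{C^n}^l\,Q^{1-l/(2n+2)}\,.
\end{equation}
It follows that $Y=(1+J_n)^{1/(2n+2)}$ has bounded first and second derivatives along the noise. It is also conserved by the deterministic flow. By It\^o's formula, $Y(x)-Y(0)$ is the sum of a bounded drift and a martingale with bounded quadratic variation, so it has a Gaussian tail bound. The same is true of $Y(0)\le C(1+\|A(0)\|_{H^n})$, because the incoming field is Gaussian.

The Gagliardo--Nirenberg inequality also gives $\sup|A|\le CQ^{1/(2n+1)}$, and hence $\sup|A|\le CY^{(2n+2)/(2n+1)}$. Therefore
\begin{equation}
{\rm Prob}\left(\sup_y|A|>t\right)\le C\exp\left(-c\,t^{(2n+1)/(n+1)}\right).
\label{upper}
\end{equation}

For a lower bound, recall that the conserved mass satisfies $M\ge\varepsilon^2p_0|c_0|^2$. Homogeneity and Jensen's inequality give
\begin{equation}
\E(|A|^2-t^2)_+\ge\E(M-t^2)_+\ge\varepsilon^2p_0\,e^{-t^2/\varepsilon^2p_0}\,.
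\end{equation}
The left side is at most $[\E|A|^4\,{\rm Prob}(|A|>t)]^{1/2}$, and $\E|A|^4$ is finite by~(\ref{upper}). Thus $P(h)\ge ce^{-Ch^2}$. Since $n$ in~(\ref{upper}) is arbitrary, the two bounds have the same exponent.

\begin{theorem}
\label{thexp}
For a single-frequency sea with any $\varepsilon>0$, and with any fixed angular spread, period, currents and distance,
\begin{equation}
\lim_{h\to\infty}\frac{\ln(-\ln P(h))}{\ln h}=2\,.
\end{equation}
\end{theorem}

\subsection{Scaling with Input Parameters}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Sea & Regime & $-\ln P(h)$ at large $h$\\
\hline
Linear, fit of~\cite{yzhk} & & $\approx2\sqrt{45}\,h/\gamma$\\
Many frequencies & ray limit, any $\Delta\theta$ & $\ge4\varepsilon h/\sqrt{\Delta\theta^2+\delta\theta^2}$\\
Many frequencies & ray limit, $\Delta\theta>0$ & $\ge3[\pi/(4+4\gamma^2)]^{1/3}h^{4/3}$\\
Single frequency & ray limit, $\Delta\theta\to0$ & $\ge2h^2/(1+\delta\theta^2/2\varepsilon^2)$\\
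Single frequency & finite wavelength & $=h^{2+o(1)}$\\
\hline
\end{tabular}
\end{center}
\caption{The fitted tail compared with the results proved here. Inequalities hold up to a factor $1+o(1)$.}
\label{tabtails}
\end{table}

Table~\ref{tabtails} collects the results. For a narrow sea, the ratio that bounds the tail is $\delta\theta/\varepsilon$, in place of $\delta\theta/\Delta\theta$. At large $\gamma$, the guaranteed value $N_*$ exceeds the fitted value $45/\gamma^2$ once $\Delta\theta$ falls below about $0.3\,\varepsilon$.

The bounds can be informative at observable heights when $\delta\theta$ is smaller than $\varepsilon$. For example, take $\delta\theta=\varepsilon/2$, $h=3$ and $a=2.8$ in~(\ref{swell}). The inequality ${\rm erfc}\,t\le e^{-t^2}/(t\sqrt\pi)$ gives $\bar P(3)<2.1\cdot10^{-6}$. The enhancement over the Rayleigh value is then below $140$, although the freak index is infinite. The linear fit predicts an enhancement of $16800$ already at $\gamma=3.6$~\cite{yzhk}.

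When $\delta\theta\gg\varepsilon$, the bounds become restrictive only at larger heights. In particular,~(\ref{tailtwo}) does not conflict with the success of the K-distribution as a fit over a finite range. It shows that the fit cannot be extrapolated indefinitely.

\section{Conclusions and Outlook}

We have obtained nonperturbative bounds on wave heights for a sea that is both nonlinear and refracted by random currents. They rest on two facts. A steep wave occupies a wide range of the nonlinear angular spectrum, and the currents can widen that spectrum only by diffusion. As a result, transverse nonlinearity removes the power-law tail of a narrow sea, with no help from angular averaging or from a finite wavelength.

The scope of this conclusion is set by the model. Equation~(\ref{nls}) omits the modulation of wave groups along the direction of travel, and the many-frequency results assume the Gaussian closure. The additional enhancement reported in~\cite{yzhk} was found in simulations that include longitudinal modulation and higher-order terms, and our results do not contradict it. They do show that an enhancement beyond our bounds must come from effects outside the transverse model.

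Two questions remain open. First, Theorems~\ref{thmany} and~\ref{thswell} are upper bounds, and we have not shown that their constants are optimal in the presence of currents. Secondly, the full two-dimensional equation lacks the integrable structure used here. A theory of its tail must describe how longitudinal focusing competes with the transverse limit~(\ref{steep}).

\end{document}
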